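\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newcommand{\E}{\operatorname{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\DRev}{\mathrm{DRev}}
\newcommand{\Mye}{\mathrm{Mye}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\title{Sharper bounds on the power of randomness\\ for unit-demand agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much revenue a seller gains by offering lotteries to
unit-demand agents. For one agent with independent values, Chawla,
Malec and Sivan bounded the gain over item pricing by a factor of $4$,
and Jin and Lu improved the bound to $3$. We prove a bound of $2.16$.
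We also show that lotteries earn at most $e/(e-1)$ times the revenue
of Myerson's auction for the associated single-parameter instance,
where the known factor was $2$. When the values share a common
additive component, we lower the gap between lotteries and item
pricings from $8$ to $4.32$. For many agents under any matroid
constraint, we give a deterministic, truthful posted-price mechanism
within a factor $3.16$ of the best randomized Bayesian incentive
compatible mechanism. The proofs combine a new upper bound on the
revenue of lotteries with an analysis of item pricing that takes into
account which affordable item the agent prefers.
\end{abstract}

\section{Introduction}

A seller with one item and one buyer has no use for randomness: some
posted price is optimal~\cite{Mye}. With several items this is no
longer so, even if the buyer wants only one of them. The seller can
then earn more by pricing \emph{lotteries}, that is, probability
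distributions over the items~\cite{Tha}. If the values for the items
may be correlated arbitrarily, the gain is unbounded~\cite{BCKW}.

Chawla, Malec and Sivan~\cite{CMS} proved that for independent values
the gain is at most a factor of $4$. They compare both kinds of
mechanism with Myerson's auction for the instance with \emph{copies},
in which each item is represented by its own bidder. Lotteries earn at
most twice the revenue of that auction, and item pricing earns at
least half of it~\cite{CHMS}. Jin and Lu~\cite{JL} lowered the factor
to $3$. They also showed that $3$ is tight for the benchmark and the
prices used in this line of work. The largest gap known is about
$1.1386$~\cite{CMS,JL}. \emph{How much of the remaining distance is
due to the method?} We show that a good part of it is, by changing
both the benchmark and the prices.

\subsubsection*{Our results and techniques}

We improve the bound in each of the four settings of~\cite{CMS}. The
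middle column below gives the best later bound known to us.

\begin{center}
\begin{tabular}{lccc}
\hline
 & \cite{CMS} & Later work & This paper\\
\hline
One agent, lotteries against copies & $2$ & & $e/(e-1)$ (Theorem~\ref{thm:copies})\\
One agent, independent values & $4$ & $3$ \cite{JL} & $2.16$ (Theorem~\ref{thm:main})\\
One agent, additive values & $8$ & & $4.32$ (Theorem~\ref{thm:additive})\\
Many agents, supply constraints & $33.75$ & $24$ \cite{CDW} & $3.16$ (Theorem~\ref{thm:multi})\\
Many agents, matroid constraint & $40$ & $30$ \cite{CMS,KW} & $3.16$ (Theorem~\ref{thm:multi})\\
\hline
\end{tabular}
\end{center}

None of these results assumes regularity. We do not determine the
exact gap, and we do not reach the natural target of $2$ for one
agent. Section~\ref{sec:discussion} says what would suffice for that.

The first ingredient is that lotteries earn at most $1.367$ times the
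sum of the monopoly revenues of the items. To prove this we rank the
items by quantile divided by monopoly revenue, and charge the agent's
utility to the item ranked first. Each other item leaves an error term
that does not depend on the shape of its distribution. Allocation
probabilities are monotone, so part of this error can be moved to
valuations at which the item has a higher value. The unit-demand
constraint then lets one random variable pay for the errors of all
items at once.

The second ingredient concerns item pricing. The usual analysis, by
prophet inequalities, allows the agent to buy the cheapest item she can
afford. However, if a price is optimal for a single item, the value
cannot exceed that price by much too often. Cheap items therefore
seldom give high utility. We cut every profit margin by four percent,
and show that this moves enough demand to the expensive items to more
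than pay for itself.

Both ingredients tolerate a production cost for each item. With many
agents we use such costs to represent the feasibility constraint, and
this adds only $1$ to the ratio.

\subsubsection*{Related work}

The comparison with copies and the use of virtual values to set item
prices are due to Chawla, Hartline and Kleinberg~\cite{CHK}. Chawla et
al.~\cite{CHMS} connected them to the prophet inequality~\cite{SC}.
Alaei et al.~\cite{AFHH} extended the factor $2$ between lotteries and
copies to constrained allocations. Cai, Devanur and
Weinberg~\cite{CDW} derived the benchmark of~\cite{CMS} from a dual
solution that charges the utility to the item of highest value. For
many unit-demand agents they bound the optimal revenue by four times
the revenue with copies. Eden et al.~\cite{EFFTW} and Beyhaghi and
Weinberg~\cite{BW} select the item by its quantile instead. Our
Lemma~\ref{lem:flow} belongs to this family of arguments. It rescales
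the quantiles, and it keeps the part of the utility that accrues while
the item is not ranked first. For an agent with additive valuations
over bundles, Giannakopoulos and Hahn~\cite{GH} recently sharpened the
bound of~\cite{CDW} by a different dual solution.

Scaling prices down to favor expensive options is an idea of Nisan,
used in~\cite{CHK} to control rounding errors. Our multi-agent
mechanism uses the ex ante relaxation of Alaei~\cite{Ala} and the
matroid thresholds of Kleinberg and Weinberg~\cite{KW}, in the ex ante
form of Lee and Singla~\cite{LS}.

\section{Definitions and problem set-up}

\subsection{The four settings}

A seller offers $m$ items to risk-neutral agents with quasilinear
utilities, each of whom receives at most one item. We number the
settings as in~\cite{CMS}.
\begin{description}
\item[Setting 1.] One agent has independent values $v_1,\dots,v_m\ge0$.
\item[Setting 2.] One agent has values $v_j=t_0+t_j$, where
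  $t_0,\dots,t_m\ge0$ are independent.
\item[Setting 3.] There are $n$ agents, all values $v_{ij}\ge0$ are
  independent, and each item has a limited supply.
\item[Setting 4.] As in Setting 3, except that the supply limits are
  replaced by an arbitrary matroid on the pairs $(i,j)$, in which the
  allocation must be independent.
\end{description}
Supply limits form a partition matroid, so Setting 4 contains
Setting 3.

We write $\Rev$ for the supremum of the expected revenue over
randomized mechanisms that are Bayesian incentive compatible and
interim individually rational. We write $\DRev$ for the supremum over
deterministic mechanisms that are truthful in dominant strategies and
ex post individually rational. In an item pricing, ties are broken in
the seller's favor.

Values are bounded throughout, and no constant depends on the bound.
For a single agent, and for dominant-strategy mechanisms with
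nonnegative payments, the unbounded case follows by conditioning on all
coordinates being at most $L$ and letting $L\to\infty$. We fix
\[
  \gamma=1.367,\qquad K=2.16 .
\]

\subsection{Single-parameter quantities}
\label{sec:single-param}

Let $v$ be a bounded real random variable and put
$v(\rho)=\max\{p:\Pr[v\ge p]\ge\rho\}$. We generate $v$ as $v(\rho)$
from a \emph{quantile} $\rho$ that is uniform on $(0,1]$. The
\emph{ironed virtual value} $\varphi(\rho)$ is the derivative of the
least concave majorant of $\rho\, v(\rho)$. The monopoly profit at cost
$c$ is
\[
  \pi(c)=\max_{p\ge c}\,(p-c)\Pr[v\ge p].
\]
We use three standard facts from Myerson's theory~\cite{Mye}. First,
\begin{equation}\label{eq:hull}
  \rho\,(v(\rho)-c)\le\int_0^\rho(\varphi(\rho')-c)^+\,d\rho'
  \le \E(\varphi-c)^+=\pi(c).
\end{equation}
Second, each of $\Pr[\varphi>c]$ and $\Pr[\varphi\ge c]$ is the sale
probability of some price that attains $\pi(c)$. (They are the smallest
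and the largest maximizer of $\rho(v(\rho)-c)$.) Third, the optimal
single-item auction among independent bidders with values
$v_1,\dots,v_m$, which is the instance with copies, has revenue
$\Mye=\E\max_j\varphi_j^+$. For a single agent we write
$\Pi(c)=\sum_{j=1}^m\pi_j(c)$.

\section{An upper bound for lotteries}
\label{sec:upper}

Consider one agent with independent values who chooses from a menu of
pairs $(q,p)$. Here $q\in[0,1]^m$, the utility is $q\cdot v-p$, and
$(0,0)$ is on the menu. The menu is a \emph{lottery pricing} if
$\sum_jq_j\le1$ for all its entries. Passing to the closure of the
menu, we may assume that the agent's choice $(q(v),p(v))$ is defined
for all $v\ge0$. Her utility $U(v)$ is convex and nonnegative, and
$q(v)$ is a subgradient. Hence $q_j$ is nondecreasing in $v_j$, and
\begin{equation}\label{eq:envelope}
  U(v)\ge\int_0^{v_j}q_j(z,v_{-j})\,dz\qquad\text{for every }j.
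\end{equation}

\subsection{Rescaled quantiles}

Fix costs $c_j\ge0$. Let $\rho_j$ be the quantile of item $j$, and define
\[
  r_j=\pi_j(c_j),\qquad y_j=\rho_j/r_j,\qquad s_j=\min_{k\ne j}y_k,
  \qquad \Psi(s,y)=\frac{(y-s)^+}{y^2}.
\]
If $r_j>0$, then $y_j$ has constant density $r_j$ on $(0,1/r_j]$. If
$r_j=0$ we put $y_j=\infty$. A minimum over no items is $\infty$, and
$\Psi$ is zero when either argument is infinite.

\begin{lemma}\label{lem:flow}
For every menu,
\[
  \E\Big[p-\sum_jc_jq_j\Big]\le
  \sum_j\E\Big[q_j\big((\varphi_j-c_j)^++\Psi(s_j,y_j)\big)\Big].
\]
\end{lemma}
\begin{proof}
If $r_j=0$ then $v_j\le c_j$ almost surely. At most one item has
$y_j<s_j$, and $U\ge0$. So
\[
  p-\sum_jc_jq_j=\sum_jq_j(v_j-c_j)-U
  \le\sum_{j:\,r_j>0}\big(q_j(v_j-c_j)-U\one\{y_j<s_j\}\big).
\]
Fix $j$ with $r_j>0$, condition on the other quantiles, and write
$s=s_j$. As functions of $y=y_j$, let $V(y)=v_j-c_j$ and
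$\phi(y)=(\varphi_j-c_j)^+$, and put $R(t)=\int_0^t\phi(y)\,dy$.
Dividing~\eqref{eq:hull} by $r_j$ gives
\begin{equation}\label{eq:scaled}
  yV(y)\le R(t)\le1\qquad(0<y\le t\le1/r_j).
\end{equation}

For $\theta\in(0,1)$ let
$z_\theta=\inf\{z\ge0:q_j(z,v_{-j})>\theta\}$. The set of $y$ at which
$q_j>\theta$ is an interval with endpoints $0$ and $t_\theta$, and
$v_j\ge z_\theta$ on it. By~\eqref{eq:envelope},
$U\ge\int_0^1(v_j-z_\theta)^+d\theta$. Therefore
\[
  \int_0^{1/r_j}\big(q_jV(y)-U\one\{y<s\}\big)\,dy\le\int_0^1J_\theta\,d\theta,
\]
where $J_\theta=0$ if $t_\theta=0$, and otherwise, with $t=t_\theta$ and
$P=z_\theta-c_j$,
\[
  J_\theta=\int_0^tV(y)\,dy-\int_0^{\min(s,t)}(V(y)-P)\,dy .
\]
Since $P\le V(y)$ for all $y<t$, we have $tP\le R(t)$. If $t\le s$,
then $J_\theta=tP\le R(t)$. If $t>s$, then
\[
  J_\theta=\frac st\cdot tP+\int_s^t\frac s{y^2}\cdot yV(y)\,dy
  +\int_s^t\frac{y-s}{y^2}\cdot yV(y)\,dy .
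\]
The weights in the first two terms sum to
$s/t+\int_s^ts\,y^{-2}dy=1$. So in both cases~\eqref{eq:scaled} gives
\[
  J_\theta\le\int_0^{t_\theta}\big(\phi(y)+\Psi(s,y)\big)\,dy .
\]
The integral of the right side over $\theta$ is
$\int_0^{1/r_j}q_j\,(\phi(y)+\Psi(s,y))\,dy$. Multiply by the density
$r_j$, average over the other quantiles, and sum over $j$.
\end{proof}

\subsection{One bound for all the error terms}

The next lemma is a form of ironing. The variable $Z$ need not dominate
the error terms pointwise. It only has to dominate them against
monotone allocations.

\begin{lemma}\label{lem:iron}
There is a random variable $Z\ge0$ with $\E Z\le0.367\sum_jr_j$ such
that $\E[q_j\Psi(s_j,y_j)]\le\E[q_jZ]$ for every $j$.
\end{lemma}
\begin{proof}
Let $\varepsilon=0.14$ and $\psi(s,y)=\Psi(s,\max\{y,s/\varepsilon\})$.
The function $\Psi(s,\cdot)$ decreases on $[2s,\infty)$, so $\psi$ is
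nonincreasing in $y$. Put $Z=\psi(y_{(1)},y_{(2)})$, where
$y_{(1)}\le y_{(2)}$ are the two smallest of the $y_j$. If fewer than
two of them are finite, put $Z=0$. We need two integrals, neither of
which depends on $s$:
\begin{align*}
  C_1&=\int_0^s\psi(y,s)\,dy
   =\varepsilon-\frac{\varepsilon^2}2+\varepsilon(1-\varepsilon)\ln\frac1\varepsilon
   =0.3669\ldots,\\
  C_2&=\int_s^{s/\varepsilon}\big(\Psi(s,y)-\psi(s,y)\big)\,dy
   =\ln\frac1\varepsilon-(1-\varepsilon)-(1-\varepsilon)^2=0.3665\ldots.
\end{align*}
On the event $y_j<s_j$ we have $Z=\psi(y_j,s_j)$. Integrating over
$y_j$ gives $\E[Z\one\{y_j<s_j\}]\le C_1r_j$. Ties between finite
$y_j$ have probability zero, so $\E Z\le C_1\sum_jr_j$.

Now fix $j$ and condition on the other quantiles. We may assume that
$r_j>0$ and that $s=s_j$ is finite, since otherwise
$\Psi(s_j,y_j)=0$. We claim that, with $Z$ viewed as a function of
$y=y_j$,
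\begin{equation}\label{eq:major}
  \int_0^t\big(Z-\Psi(s,y)\big)\,dy\ge0\qquad(0\le t\le1/r_j).
\end{equation}
This is clear for $t\le s$. For $y>s$ we have $y_{(1)}=s$ and
$y_{(2)}\le y$, so $Z\ge\psi(s,y)$. For $t>s$ the left side
of~\eqref{eq:major} is therefore at least
\[
  C_1-\int_s^t\big(\Psi(s,y)-\psi(s,y)\big)\,dy .
\]
The last integrand is negative on $(s,s/(1-\varepsilon))$, positive on
$(s/(1-\varepsilon),s/\varepsilon)$, and zero afterwards. Its integral
is thus at most $C_2<C_1$, which proves~\eqref{eq:major}. Finally,
$q_j$ is nonincreasing in $y$, so it is a mixture of indicators of
intervals starting at $0$. The lemma follows from~\eqref{eq:major}.
\end{proof}

\begin{theorem}\label{thm:upper}
For every lottery pricing and all costs $c_j\ge0$,
\[
  \E\Big[p-\sum_jc_jq_j\Big]\le\E\max_j(\varphi_j-c_j)^++0.367\sum_j\pi_j(c_j)
  \le\gamma\sum_j\pi_j(c_j).
\]
In particular, in Setting 1, $\Rev\le c+\gamma\Pi(c)$ for every $c\ge0$.
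\end{theorem}
\begin{proof}
The first inequality follows from Lemmas~\ref{lem:flow}
and~\ref{lem:iron} and $\sum_jq_j\le1$. For the second, bound the
maximum by the sum and use~\eqref{eq:hull}. For the last statement take
all costs equal to $c$.
\end{proof}

\section{Single-agent setting}

\subsection{Independent values (Setting 1)}

We begin with two quick consequences of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:copies}
In Setting 1, $\Rev\le\frac e{e-1}\Mye$.
\end{theorem}
\begin{proof}
Let $F(t)=\Pr[\max_j\varphi_j>t]$ and $N(t)=\sum_j\Pr[\varphi_j>t]$,
so that $\Mye=\int_0^\infty F$. Let $c$ be the least $t\ge0$ with
$F(t)\le1-1/e$. Since $0.367<1/e$, Theorem~\ref{thm:upper} gives
\[
  \Rev\le\int_0^c1\,dt+\int_c^\infty\big(F(t)+N(t)/e\big)\,dt .
\]
For $t<c$ we have $1\le\frac e{e-1}F(t)$. For $t\ge c$, independence and
convexity give $N(t)\le-\ln(1-F(t))\le\frac e{e-1}F(t)$. Both
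integrands are therefore at most $\frac e{e-1}F(t)$.
\end{proof}

\begin{corollary}\label{cor:simple}
In Setting 1, let $c\ge0$ solve $c=\Pi(c)$, and give each item $j$ a
price that attains $\pi_j(c)$. This pricing earns at least
$\Rev/2.367$, whichever affordable item the agent takes.
\end{corollary}
\begin{proof}
A solution exists because $\Pi$ is continuous and nonincreasing. Let
$\sigma$ be the probability of a sale. Every sale earns at least $c$,
and item $j$ is sold whenever it is the only affordable item. So the
revenue is at least $\sigma c+(1-\sigma)\Pi(c)=c$, while
$\Rev\le(1+\gamma)c$.
\end{proof}

These are the prices with a uniform ironed virtual value studied
in~\cite{CHK,CHMS,JL}. The barrier of $3$ in~\cite{JL} thus comes from
the benchmark. We now do better by discounting the prices. The next
lemma allows negative values, which we need in
Section~\ref{sec:multi}.

\begin{lemma}\label{lem:pricing}
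Let $v_1,\dots,v_m$ be independent bounded real random variables. There
are a number $c\ge0$ and an item pricing with nonnegative prices whose
revenue is at least $(c+\gamma\Pi(c))/K$.
\end{lemma}
\begin{proof}
It suffices to give a random item pricing with this expected revenue.
Let $Q=\ln(54/29)$, so that $e^{-Q}=1-1/K$.

\medskip\noindent\emph{The prices.}
Let $c$ be the least nonnegative number with
$\Pr[\max_j\varphi_j\le c]\ge e^{-Q}$. If $c>0$, then also
$\Pr[\max_j\varphi_j<c]\le e^{-Q}$. For each item independently, draw a
threshold $c+a_j$ from the two prices attaining $\pi_j(c)$ that are
described in Section~\ref{sec:single-param}. Call $a_j\ge0$ the
\emph{margin}, and call item $j$ \emph{active} if $v_j\ge c+a_j$. By
continuity we can choose the probabilities of the two prices so that
\begin{equation}\label{eq:nosale}
  \Pr[\text{no item is active}]\ge e^{-Q},\quad\text{with equality if }c>0.
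\end{equation}
Post the price $c+0.96\,a_j$ on item $j$.

An item is active exactly when its utility is at least $0.04\,a_j$.
Suppose that some item is active, and let $j$ be an active item of
highest utility. An inactive item $k$ with at least this utility has
$a_k>a_j$. So the agent pays at least $c+0.96\,a_j$.

\medskip\noindent\emph{A change of measure.}
An active item makes an \emph{offer} $o$. The offer records the item
$j$, its margin $a(o)$, the number $w=v_j-c$, and an independent
uniform label. Order offers by the utility $w-0.96\,a$, breaking ties
by the label, and write $\succ$ for this order. Let $\mu_j$ be the
distribution of the offer of item $j$. Its total mass is
$\Pr[j\text{ is active}]<1$. Define
\[
  S_j(o)=\mu_j\{o':o'\succ o\},\qquad
  d\nu_j=\frac{d\mu_j}{1-S_j},\qquad \nu=\sum_j\nu_j .
\]
The labels rule out atoms, so
$\nu_j\{o':o'\succ o\}=-\ln(1-S_j(o))$. The best offer therefore has
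distribution
\[
  \sum_j\prod_{k\ne j}(1-S_k(o))\,d\mu_j(o)=e^{-\nu\{o':\,o'\succ o\}}\,d\nu(o).
\]
The total mass of $\nu$ is $-\ln\Pr[\text{no item is active}]\le Q$. If
it is less than $Q$, add labeled dummy offers of margin zero, ranked
below all the others, to make it $Q$. Let $b(o)=\nu\{o':o\succ o'\}$.
Under $\nu$, the function $b$ is distributed as Lebesgue measure on
$[0,Q]$. By~\eqref{eq:nosale} the expected revenue is at least
\begin{equation}\label{eq:revenue}
  \frac cK+0.96\,e^{-Q}\int a\,e^{b}\,d\nu .
\end{equation}
Also $\int a\,d\nu\ge\sum_j\int a\,d\mu_j=\Pi(c)$. Let $\xi(u)$, for
$u\in[0,Q]$, be the nonincreasing rearrangement of $\sqrt a$ under
$\nu$.

\medskip\noindent\emph{The effect of the discount.}
Divide the offers into finitely many classes by item and margin. In a
class of margin $a$, optimality of the threshold gives
$\tau\Pr[w\ge\tau]\le a\Pr[w\ge a]$ for all $\tau>0$. So the offers with
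$w\ge\tau$ make up at most a fraction $a/\tau$ of the class under
$\mu_j$. The same holds under $\nu_j$, because the density $1/(1-S_j)$
is no larger on better offers.

Consider two classes with margins $A>a$. Every offer in the first has
utility at least $0.04A$. An offer in the second can beat it only if
$w\ge0.96a+0.04A$, and a dummy never does. So the offer with the larger
margin wins in at least a fraction
\[
  1-\frac a{0.96a+0.04A}=\frac{A-a}{A+24a}
\]
of the pairs. The integral $\int a\,b\,d\nu$ counts the margin of the
winner of each unordered pair of offers. Separating the smaller margin
of each pair from the rest, we get
\begin{align}
  \int a\,b\,d\nu
  &=\int_0^Qu\,\xi(u)^2du+\iint(a(o)-a(o'))^+\,\one\{o\succ o'\}\,d\nu(o)\,d\nu(o')\notag\\
  &\ge\int_0^Qu\,\xi(u)^2du+G,\qquad\text{where}\quad
  G=\iint_{u<u'}\frac{(\xi(u)^2-\xi(u')^2)^2}{\xi(u)^2+24\,\xi(u')^2}\,du\,du'
  \label{eq:pairs}
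\end{align}
and $0/0$ is read as $0$. By Claim~\ref{cl:kernel} in the appendix,
\begin{equation}\label{eq:gain}
  G\ge\int_0^Q\big(0.65(Q-u)+1.018u\big)\xi(u)^2du-0.834\Big(\int_0^Q\xi\Big)^2 .
\end{equation}

\medskip\noindent\emph{Conclusion.}
The tangent bound $e^b\ge h(1-\ln h)+hb$, for $h=1.15$, $1.4$ and
$1.7$, gives
\[
  e^b\ge H(b):=\max\{0.9892+1.15b,\ \ 0.9289+1.4b,\ \ 0.7979+1.7b\}.
\]
The function $H(b)-1.15b$ is nondecreasing. By the rearrangement
inequality,
\[
  \int a\,(H(b)-1.15b)\,d\nu\ge\int_0^Q\xi(u)^2(H(u)-1.15u)\,du .
\]
Add $1.15$ times~\eqref{eq:pairs} and use~\eqref{eq:gain}. With
$D(u)=H(u)+0.7475\,Q+0.4232\,u-1.2276$, this yields
\[
  \int a\,e^b\,d\nu\ \ge\ 1.2276\int_0^Q\xi^2+\int_0^QD\,\xi^2-0.9591\Big(\int_0^Q\xi\Big)^2 .
\]
Claim~\ref{cl:integral} in the appendix shows that $D>0$ and
$0.9591\int_0^Qdu/D(u)<1$. By the Cauchy--Schwarz inequality the last
two terms have a nonnegative sum. Hence
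$\int a\,e^b\,d\nu\ge1.2276\,\Pi(c)$. Since $e^{-Q}=1.16/K$ and
$0.96\cdot1.16\cdot1.2276>1.367$, the lemma follows
from~\eqref{eq:revenue}.
\end{proof}

\begin{theorem}\label{thm:main}
In Setting 1, $\Rev\le2.16\,\DRev$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:upper} with the number $c$ given by
Lemma~\ref{lem:pricing}.
\end{proof}

\subsection{Additive values (Setting 2)}

As in~\cite{CMS}, we regard the base value $t_0$ as the value of an
extra item.

\begin{theorem}\label{thm:additive}
In Setting 2, $\Rev\le4.32\,\DRev$.
\end{theorem}
\begin{proof}
Let $\pi_j$ refer to $t_j$, and apply Lemma~\ref{lem:pricing} to
$t_1,\dots,t_m$. Adding $t_0\ge0$ to all values does not change the
choice of an agent who already buys. So $c+\gamma\Pi(c)\le K\,\DRev$.
Posting the monopoly price of $t_0$ on every item shows that
$r_0:=\pi_0(0)\le\DRev$.

A lottery pricing defines a menu for the independent values
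$t_0,\dots,t_m$, with $q_0=\sum_{j\ge1}q_j$. Apply
Lemma~\ref{lem:flow} with $c_0=0$ and $c_j=c$ for $j\ge1$, and apply
Lemma~\ref{lem:iron} to the terms $j\ge1$. This gives
\[
  \Rev\le c+\gamma\big(\Pi(c)+r_0\big)+\E\Psi(s_0,y_0).
\]
Since $\int_0^\infty\Psi(s,y_0)\,ds\le1/2$, we have
$\E\Psi(s_0,y_0)\le\sum_{j\ge1}\E\Psi(y_j,y_0)\le\Pi(c)/2$. Therefore
\[
  \Rev\le\frac{\gamma+1/2}{\gamma}\big(c+\gamma\Pi(c)\big)+\gamma r_0
  \le\Big(\frac{1.867}{1.367}\cdot2.16+1.367\Big)\DRev\le4.32\,\DRev .\qedhere
\]
\end{proof}

\section{Multi-agent setting}
\label{sec:multi}

We treat Settings 3 and 4 together. Fix a randomized mechanism that is
Bayesian incentive compatible and interim individually rational. Let
$X$ be the random set of pairs $e=(i,j)$ that it allocates, and let
$x_e=\Pr[e\in X]$. Then $X$ is independent in the matroid and
$\sum_jx_{ij}\le1$ for each agent $i$.

\begin{lemma}\label{lem:weights}
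There are weights $w_e\ge0$ such that the revenue of the mechanism is
at most $\sum_ew_ex_e$, and
\begin{equation}\label{eq:weights}
  w_e\,x\le c\,x+\gamma\pi_e(c)\qquad\text{for all }c\ge0\text{ and }0\le x\le x_e .
\end{equation}
\end{lemma}
\begin{proof}
Let $f_e(x)=\min_{c\ge0}\{cx+\gamma\pi_e(c)\}$. This function is
concave and nonnegative, and $f_e(0)=0$. The interim allocations and
payments of agent $i$ form a lottery pricing, from which she picks her
favorite entry by reporting truthfully. Apply Theorem~\ref{thm:upper}
to it with the costs that attain $f_{ij}(x_{ij})$. Her expected payment
is then at most $\sum_jf_{ij}(x_{ij})$. Put $w_e=f_e(x_e)/x_e$, or
$w_e=0$ if $x_e=0$. Concavity gives $w_ex\le f_e(x)$ for $x\le x_e$,
which is~\eqref{eq:weights}.
\end{proof}

From now on $X$ is a sample drawn independently of the actual agents.
Let $X_t=\{e\in X:w_e>t\}$. For an independent set $A$ and a pair
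$e\notin\spn(A)$ define
\begin{align*}
  W(A)&=\E\int_0^\infty\big(\rk(A\cup X_t)-|A|\big)\,dt,\\
  T_e(A)&=W(A)-W(A\cup\{e\})=\E\int_0^\infty\one\{e\in\spn(A\cup X_t)\}\,dt .
\end{align*}
Say that $B$ \emph{extends} $A$ if $B$ is disjoint from $A$ and
$A\cup B$ is independent. By the greedy algorithm, $W(A)$ is the
expected weight of a heaviest subset of $X$ that extends $A$. In
particular $W(\emptyset)=\sum_ew_ex_e$. The following property is due
to Kleinberg and Weinberg~\cite{KW}. We include a proof.

\begin{lemma}\label{lem:balanced}
If $B$ extends $A$, and $A_e\subseteq A$ for each $e\in B$, then
$\sum_{e\in B}T_e(A_e)\le W(A)$.
\end{lemma}
\begin{proof}
The second formula for $T_e$ shows that $T_e(A_e)\le T_e(A)$. The set
$A\cup(B\cap\spn(A\cup X_t))$ is independent and lies in
$\spn(A\cup X_t)$. So $|B\cap\spn(A\cup X_t)|\le\rk(A\cup X_t)-|A|$.
Integrate over $t$ and take expectations.
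\end{proof}

\begin{theorem}\label{thm:multi}
In Settings 3 and 4, $\Rev\le3.16\,\DRev$. The bound holds even if the
deterministic mechanism must visit the agents in a given order and post
item prices to each.
\end{theorem}
\begin{proof}
Let $\alpha=1/(K+1)$. Suppose that the set $A_{i-1}$ has been allocated
when agent $i$ arrives. Offer her the pairs $e=(i,j)$ outside
$\spn(A_{i-1})$, and assign to each the cost
$c_e=\alpha T_e(A_{i-1})$. Apply Lemma~\ref{lem:pricing} to the values
$v_e-c_e$, and add $c_e$ to each resulting price. She receives her
favorite item at these prices, if any is affordable, with ties broken
as in that pricing. This mechanism is deterministic, feasible, truthful
and individually rational.

Let $G_i$ be the expectation, given $A_{i-1}$, of her payment minus the
cost of her purchase. By Lemma~\ref{lem:pricing} there is a number
$d_i\ge0$, determined by $A_{i-1}$, with
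\begin{equation}\label{eq:profit}
  KG_i\ge d_i+\gamma\sum_{e\text{ offered to }i}\pi_e(c_e+d_i).
\end{equation}
Let $A=A_n$ be the final allocation. The costs of the sold pairs
telescope, so the expected revenue is
\begin{equation}\label{eq:total}
  \E\Big[\alpha\big(W(\emptyset)-W(A)\big)+\sum_iG_i\Big].
\end{equation}

Fix a run of the mechanism. Let $B$ be a heaviest subset of $X$ that
extends $A$, and let $x'_e=\Pr[e\in B]$, where only $X$ is random. Then
$x'_e\le x_e$, so $\sum_jx'_{ij}\le1$, and every pair with $x'_e>0$ was
offered. Apply~\eqref{eq:weights} with $x=x'_e$ and $c=c_e+d_i$, sum
over the offered pairs, and use~\eqref{eq:profit}:
\[
  K\sum_iG_i\ge\sum_{e\text{ offered}}(w_e-c_e)\,x'_e\ge W(A)-\alpha W(A)=K\alpha W(A).
\]
The second inequality uses $\sum_ew_ex'_e=W(A)$ and
Lemma~\ref{lem:balanced}. So~\eqref{eq:total} is at least
$\alpha W(\emptyset)$, and Lemma~\ref{lem:weights} completes the proof.
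\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

For one agent with independent values, the worst-case gap between
lotteries and item pricings lies between $1.1386$ and $2.16$. Its exact
value remains open. So does the question of whether it is at most $2$.

One route to $2$ is to improve a single constant. Let $\gamma^*$ be the
least number that can replace $\gamma$ in Theorem~\ref{thm:upper}. The
two-item example of~\cite{CMS} and our theorem give
$1.1386\le\gamma^*\le1.367$. The proof of Lemma~\ref{lem:pricing} also
works with $Q=\ln2$ and with $1.25$ in place of $1.2276$; the integral
in Claim~\ref{cl:integral} is then below $1.026$. It yields a pricing
with revenue at least $(c+1.2\,\Pi(c))/2$. Hence $\gamma^*\le1.2$ would
give a factor of $2$ in Setting 1 and a factor of $3$ in Settings 3
and 4. We do not know whether this inequality holds.

\appendix
\subsubsection*{Appendix: two estimates for Lemma~\ref{lem:pricing}}

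\begin{claim}\label{cl:kernel}
For $z\ge x\ge0$,
\[
  \frac{(z^2-x^2)^2}{z^2+24x^2}\ge(z-x)(0.65z-1.018x)=0.65z^2+1.018x^2-1.668\,xz .
\]
\end{claim}
\begin{proof}
The case $x=0$ is clear, so by homogeneity let $x=1$. It suffices to
show that
\[
  (z-1)(z+1)^2-(z^2+24)(0.65z-1.018)\ge0 .
\]
With $h=z-2.5\ge-1.5$, the left side equals
\[
  0.01325+0.0525h+(4.643+0.35h)h^2\ \ge\ 0.01325+0.0525h+4h^2 .
\]
The last quadratic has negative discriminant.
\end{proof}

\begin{claim}\label{cl:integral}
The function $D$ is positive on $[0,Q]$, and
$\int_0^Qdu/D(u)<1.042<1/0.9591$.
\end{claim}
\begin{proof}
We have $0.62168<Q<0.6217$, so $D(u)\ge H(u)+0.4232u-0.7629$. On each
of three intervals we keep one of the lines that define $H$.
\begin{center}
\begin{tabular}{ccc}
\hline
Interval & Lower bound on $D(u)$ & Integral of its reciprocal\\
\hline
$[0,\,0.24]$ & $0.2263+1.5732u$ & $\ln(0.603868/0.2263)/1.5732<0.6240$\\
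$[0.24,\,0.44]$ & $0.1660+1.8232u$ & $\ln(0.968208/0.603568)/1.8232<0.2593$\\
$[0.44,\,Q]$ & $0.0350+2.1232u$ & $\le\ln(1.355/0.969208)/2.1232<0.1579$\\
\hline
\end{tabular}
\end{center}
The three bounds sum to $1.0412$.
\end{proof}

\end{document}
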